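\documentclass[oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Dec}{\mathcal{D}(\mathcal{Q},L^{p},Y)}
\newcommand{\Test}{\mathcal{S}_{\mathcal{O}}^{p,Y}}
\newcommand{\qd}{q^{\triangledown}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Embeddings of Decomposition Spaces into Sobolev Spaces]
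{Embeddings of Decomposition Spaces into Sobolev Spaces: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Decomposition spaces, Sobolev spaces, Embeddings, Bandlimited
functions, BV spaces}

\begin{abstract}
Voigtlaender gave a sufficient condition and a necessary condition for a
decomposition space $\Dec$ to embed into the Sobolev space $W^{k,q}(\R^d)$.
Each consists of the inequality $p\le q$ and an embedding of $Y$ into a
weighted $\ell^s$ space. We give a short, self-contained proof of his theorem
for all $p,q\in(0,\infty]$.

Both directions rest on one two-sided estimate for the derivatives of an
affinely rescaled bump function, which follows from homogeneity and
compactness. Beyond basic Fourier analysis, we use only Young's inequality
and the scalar Riesz--Thorin theorem. The argument needs neither tightness of
the covering nor a restriction to finitely supported sequences. For
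$q\in(0,2]\cup\{\infty\}$, it therefore gives an exact characterization for
every regular covering $\Q$ and every nontrivial $\Q$-regular sequence space
$Y$.
\end{abstract}

\maketitle

\section{Introduction}

Decomposition spaces go back to Feichtinger and Gr\"obner \cite{FG}. In the
form developed by Borup and Nielsen \cite{BN} and by Voigtlaender \cite{V2},
they are built from a covering $\Q=(Q_i)_{i\in I}$ of an open set of
frequencies, a subordinate partition of unity $(\varphi_i)_{i\in I}$ and a
sequence space $Y$. The size of a distribution $f$ is measured by
\[
 \|f\|_{\Dec}
 =\Big\|\big(\|\F^{-1}(\varphi_i\widehat f\,)\|_{L^p}\big)_{i\in I}\Big\|_Y .
\]
Besov spaces and ($\alpha$)-modulation spaces are of this form, and so are
many wavelet coorbit spaces \cite{FV}.

In \cite{V}, Voigtlaender reduced the question whether such a space embeds
into $W^{k,q}(\R^d)$ to embeddings between sequence spaces. His criteria have
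since been applied to shearlet coorbit spaces in dimension three by F\"uhr
and Koch \cite{FK}, and to anisotropic Besov spaces by Bartusel and F\"uhr
\cite{BF}. The criteria are easy to use, but their proof is long. The purpose
of this paper is to give a short one.

\subsection{Our results}

The coverings in question have the form $Q_i=T_iQ_i'+b_i$, with invertible
matrices $T_i$ and uniformly bounded sets $Q_i'$. The notions of a
\textbf{regular covering}, of a \textbf{$\Q$-regular sequence space} and of
an \textbf{embedding} are those of \cite{V}; we recall them in
Section~\ref{sec:spaces}. We prove \cite[Theorem 1.1]{V} in the following
slightly stronger form.

\begin{thm}\label{thm:main}
Let $\Q=(T_iQ_i'+b_i)_{i\in I}$ be a regular covering of an open set
$\varnothing\ne\Op\subset\R^d$, and let $Y$ be a $\Q$-regular sequence space.
For $p,q\in(0,\infty]$ and $k\in\N_0$, put $\qd:=\min\{q,q'\}$ and
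\[
 u_i:=|\det T_i|^{\frac1p-\frac1q}\big(1+|b_i|^k+\|T_i\|^k\big)
 \qquad(i\in I).
\]
\begin{enumerate}
\item If $p\le q$ and $Y\hookrightarrow\ell_u^{\qd}(I)$, then
$\Dec\hookrightarrow W^{k,q}(\R^d)$. The embedding can be chosen injective if
$q\ge1$, and with values in $C_b^k(\R^d)$ if $q=\infty$.
\item If $\Dec\hookrightarrow W^{k,q}(\R^d)$ and $Y\neq\{0\}$, then $p\le q$
and $Y\hookrightarrow\ell_u^{q}(I)$. For $q=\infty$, even
$Y\hookrightarrow\ell_u^{1}(I)$ holds.
\end{enumerate}
\end{thm}

The case $Y=\{0\}$ is excluded in (2), as in \cite[Theorem 4.4]{V}, because
the zero space embeds for all $p$ and $q$. In \cite{V}, the sequence space
embeddings in (2) are obtained for finitely supported sequences, and their
proof \cite[Theorem 4.7]{V} assumes that $\Q$ is tight. We need neither
restriction. As in \cite{V}, the theorem is deduced from criteria for the
derivatives of one fixed order (Theorems~\ref{thm:suff} and~\ref{thm:nec}).

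The idea of the proof is as follows. Let $\psi$ be a bump function, and let
$\psi_{T,b}$ have Fourier transform $\psi(T^{-1}(\,\cdot-b))$. Both parts of
the theorem come down to the estimate
\[
 \sum_{|\alpha|=n}\|\partial^\alpha\psi_{T,b}\|_{L^s}
 \asymp|\det T|^{1-\frac1s}\,(|b|+\|T\|)^n ,
\]
with the upper bound used for (1) and the lower bound for (2). Once the
determinant is factored out, the left-hand side is a continuous, homogeneous
function of $(T,b)$. This function \emph{is also defined for singular $T$},
and it is positive away from $(0,0)$. Compactness of the unit sphere then
gives both bounds.

\subsection{Comparison with earlier results}

For particular coverings, sharp criteria are known also for $q\in(2,\infty)$;
see Kobayashi and Sugimoto \cite{KS} for modulation spaces, and Zhao, Gao and
Guo \cite{ZGG} for $\alpha$-modulation spaces. For general coverings, the
only proof of which we are aware is the one in \cite{V}. We keep its overall
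plan: sum the frequency pieces for sufficiency, and test on translated bumps
for necessity. The simplifications are these.
\begin{itemize}
\item The compactness argument above (Lemma~\ref{lem:bump}) replaces the
chain rule and Leibniz estimates of \cite[Lemmas 2.5 and 2.6]{V}. It also
replaces the construction of test functions with prescribed derivatives in
\cite[Lemmas 4.3 and 4.5, Claim 4.8]{V}, together with its case distinction
between large $\|T_i\|$ and large $|b_i|$. One arbitrary bump now serves for
all indices and all derivatives.
\item One convolution inequality (Lemma~\ref{lem:conv}) passes from $L^p$ to
$L^q$ for all $0<p\le q\le\infty$. It replaces the four results of
\cite[Section 2.4]{V} and the separate treatment of $p<1$.
\item The inequality $p\le q$ is obtained by shrinking a bump. We thus avoid
the result on translation invariant operators in \cite[Corollary 4.2]{V}, and
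the asymptotics in \cite[Lemma 4.1]{V} reduce to Fatou's lemma.
\item The scalar Riesz--Thorin theorem takes the place of complex
interpolation of vector-valued spaces.
\end{itemize}

Several ingredients are classical, and we prove them only to keep the paper
self-contained. Lemma~\ref{lem:conv} combines Young's inequality with the
standard argument for bandlimited functions in
\cite[Sections 1.4.1 and 1.5.1]{Tr}. Lemma~\ref{lem:sum} is the well-known
almost orthogonality estimate found in \cite[Lemma 6.1]{TVV} for rectangles
and in \cite[Lemma 3.1]{V} for coverings. The two devices in
Lemma~\ref{lem:translate} are taken from the proof of \cite[Theorem 4.7]{V};
test functions of a similar kind occur in \cite{KS,ZGG}. Shrinking a bump to
compare exponents is a familiar scaling argument, and Lemma~\ref{lem:bump}
imitates the proof that all norms on a finite-dimensional space are
equivalent.

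We do not narrow the gap between the two conditions for $q\in(2,\infty)$. Nor
do we treat the supplementary conditions of \cite[Theorem 4.7(3)]{V}, which
are not part of the main theorem.

\subsection{Structure of the paper}

Section~\ref{sec:spaces} contains the definitions and the two basic
estimates. Part (1) of Theorem~\ref{thm:main} is proved in
Section~\ref{sec:suff}, and part (2) in Section~\ref{sec:nec}, which ends
with the consequence for BV spaces.

\subsection{Notation}

We write $\F f(\xi)=\widehat f(\xi)=\int f(x)e^{-2\pi\im\langle
x,\xi\rangle}\dd x$ and $\|\cdot\|_s=\|\cdot\|_{L^s(\R^d)}$. Recall that
$\|\cdot\|_s^{\min\{1,s\}}$ is subadditive. The Schwartz space is $\Sch$, the
open ball of radius $R$ about $0$ is $B_R$, the Lebesgue measure of $E$ is
$|E|$, and $\|T\|$ is the operator norm. The conjugate exponent is $q'$, with
$q'=\infty$ for $q\le1$; thus $\qd\le2$. We set
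$\|c\|_{\ell_u^s}=\|(u_ic_i)_i\|_{\ell^s}$. For sequence spaces,
$\hookrightarrow$ means bounded inclusion. Throughout,
\[
 r:=\min\{1,p\}.
\]
Constants implied by $\lesssim$ and $\asymp$ may depend on the fixed data:
dimension, exponents, order of differentiation, covering, partition of unity,
sequence space, fixed bumps, and the bounds assumed in the statement at hand.
They never depend on indices, on finite subsets of $I$, or on the functions
and sequences being estimated.

Besides Plancherel's theorem, we use the following textbook facts \cite{Fo}.
\begin{itemize}
\item A tempered distribution whose Fourier transform has compact support is
a smooth function, and all its derivatives grow at most polynomially.
\item \textbf{Young's inequality:} $\|f*g\|_c\le\|f\|_a\|g\|_b$ if
$a,b,c\in[1,\infty]$ and $1+\frac1c=\frac1a+\frac1b$.
\item \textbf{Riesz--Thorin:} Let $\mu,\nu$ be $\sigma$-finite. If a linear
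map has norm at most $M$ from $L^q(\mu)$ to $L^q(\nu)$ for two values of
$q\in[1,\infty]$, then the same is true for all $q$ between them.
\end{itemize}

\section{Decomposition Spaces and Sobolev Spaces}\label{sec:spaces}

\subsection{The Sobolev spaces $W^{k,q}(\R^d)$}

For $q\ge1$, this is the usual Sobolev space, normed by
$\sum_{|\alpha|\le k}\|\partial^\alpha f\|_q$. For $q<1$ we follow \cite{V}.
A smooth function $f$ with $\partial^\alpha f\in L^q$ for all $|\alpha|\le k$
is identified with the tuple $(\partial^\alpha f)_{|\alpha|\le k}$, and
$W^{k,q}(\R^d)$ is the closure of the set of these tuples in
$\prod_{|\alpha|\le k}L^q$. In both cases $W^{k,q}(\R^d)$ is complete. The
$C^k$ functions with bounded derivatives up to order $k$ form the closed
subspace $C_b^k(\R^d)$ of $W^{k,\infty}(\R^d)$.

\subsection{Semi-structured and regular coverings}

\begin{defn}
Let $\Q=(Q_i)_{i\in I}=(T_iQ_i'+b_i)_{i\in I}$ be a family of nonempty sets
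whose union is the open set $\Op\neq\varnothing$, where
$T_i\in\mathrm{GL}(\R^d)$ and $b_i\in\R^d$. Put
\[
 i^*:=\{j\in I: Q_i\cap Q_j\neq\varnothing\},\qquad \Delta_i:=|\det T_i| .
\]
We call $\Q$ \textbf{semi-structured} if there are $N,R,C\ge1$ such that
\[
 \#i^*\le N,\qquad Q_i'\subset B_R,\qquad \|T_i^{-1}T_j\|\le C
 \qquad(i\in I,\ j\in i^*).
\]
It is \textbf{tight} if, in addition, every $Q_i'$ contains a ball of a
radius independent of $i$.
\end{defn}

\begin{defn}
Let $\Q$ be semi-structured. A \textbf{partition of unity} for $\Q$ is a
family of functions $\varphi_i\in C_c^\infty(\Op)$ with $\varphi_i=0$ outside
$Q_i$ and $\sum_i\varphi_i=1$ on $\Op$. It is an \textbf{$L^p$-BAPU} if
\begin{equation}\label{eq:bapu}
 \|\F^{-1}\varphi_i\|_r\lesssim\Delta_i^{1-\frac1r}\qquad(i\in I).
\end{equation}
It is \textbf{regular} if $\supp\varphi_i\subset Q_i$ and the functions
$\varphi_i^\#:=\varphi_i(T_i\,\cdot+b_i)$ satisfy
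$\sup_i\|\partial^\alpha\varphi_i^\#\|_\infty<\infty$ for every $\alpha$. A
\textbf{regular covering} is a semi-structured covering that has a regular
partition of unity.
\end{defn}

The open sets $\{\varphi_j\ne0\}\subset Q_j$ cover $\Op$, and each of them
meets at most $N$ of the $Q_i$. By compactness, it follows that
\begin{equation}\label{eq:finite}
 \phi=\sum_{i\in I}\varphi_i\phi\quad\text{is a finite sum for every }
 \phi\in C_c^\infty(\Op).
\end{equation}

We come to the central estimate. For $\psi\in C_c^\infty(\R^d)$,
$T\in\mathrm{GL}(\R^d)$ and $b\in\R^d$, write
\[
 \psi_{T,b}:=\F^{-1}\big[\psi(T^{-1}(\,\cdot-b))\big].
\]

\begin{lem}\label{lem:bump}
Fix $0\ne\psi\in C_c^\infty(\R^d)$, $s\in(0,\infty]$ and $n\in\N_0$. For each
$\alpha\in\N_0^d$, the function
\[
 F_{\alpha,s}(T,b):=\Big\|\F^{-1}\big[\eta\mapsto
 (2\pi\im(T\eta+b))^\alpha\,\psi(\eta)\big]\Big\|_s
\]
is continuous on $\R^{d\times d}\times\R^d$. Uniformly in
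$T\in\mathrm{GL}(\R^d)$ and $b\in\R^d$, we have
\begin{align}
 \|\partial^\alpha\psi_{T,b}\|_s
 &=|\det T|^{1-\frac1s}\,F_{\alpha,s}(T,b),\label{eq:scale}\\
 \sum_{|\alpha|=n}\|\partial^\alpha\psi_{T,b}\|_s
 &\asymp|\det T|^{1-\frac1s}\,(|b|+\|T\|)^n.\label{eq:bump}
\end{align}
\end{lem}

\begin{proof}
The function inside the quasi-norm is a linear combination of the fixed
Schwartz functions $\F^{-1}[\eta^\beta\psi]$, $|\beta|\le|\alpha|$, with
coefficients that are polynomials in $(T,b)$. Hence $F_{\alpha,s}$ is
continuous. Substituting $\xi=T\eta+b$ in the Fourier integral gives
\[
 \partial^\alpha\psi_{T,b}(x)=|\det T|\,e^{2\pi\im\langle x,b\rangle}\,
 \F^{-1}\big[(2\pi\im(T\eta+b))^\alpha\psi(\eta)\big](T^{\top}x),
\]
which proves \eqref{eq:scale}.

The function $F:=\sum_{|\alpha|=n}F_{\alpha,s}$ is continuous and positively
homogeneous of degree $n$. If $(T,b)\ne(0,0)$, then some coordinate
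$(T\eta+b)_m$ is a nonzero affine function of $\eta$. It cannot vanish on all
of the open set $\{\psi\ne0\}$, so the term $\alpha=ne_m$ shows that
$F(T,b)>0$. Thus $F\asymp1$ on the compact set $\{|b|+\|T\|=1\}$, and
homogeneity yields \eqref{eq:bump}.
\end{proof}

The next lemma contains all that we need to know about regular coverings.

\begin{lem}\label{lem:regular}
A regular partition of unity is an $L^p$-BAPU for every $p\in(0,\infty]$.
Moreover, if $\Q$ is regular or tight, then there is $\delta>0$ such that
each $i\in I$ admits $\xi_i\in Q_i$ and $j\in i^*$ with
\begin{equation}\label{eq:room}
 \xi_i+T_iB_\delta\subset Q_j .
\end{equation}
\end{lem}

\begin{proof}
For a regular partition, the $\varphi_i^\#$ vanish outside $B_R$ and have
uniformly bounded derivatives. So they form a bounded subset of $\Sch$, and
$\|\F^{-1}\varphi_i^\#\|_r\lesssim1$. Since
$\F^{-1}\varphi_i=(\varphi_i^\#)_{T_i,b_i}$, the identity \eqref{eq:scale}
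with $\alpha=0$ gives \eqref{eq:bapu}.

For a tight covering, \eqref{eq:room} holds with $j=i$. For a regular
covering, take any $\xi_i\in Q_i$. As $\sum_{j\in i^*}\varphi_j(\xi_i)=1$,
some $j\in i^*$ has $|\varphi_j(\xi_i)|\ge1/N$. If $L\geq1$ is a common
Lipschitz constant of the $\varphi_j^\#$, then
\[
 |\varphi_j(\xi_i+T_i\eta)-\varphi_j(\xi_i)|\le L\,|T_j^{-1}T_i\eta|
 \le LC|\eta| .
\]
Hence $\varphi_j$ has no zero in $\xi_i+T_iB_\delta$ for $\delta:=1/(NLC)$.
\end{proof}

\subsection{Decomposition spaces}

\begin{defn}
A quasi-Banach space $Y\subset\mathbb{C}^I$ is \textbf{$\Q$-regular} if it
has the following two properties. It is \textbf{solid}: if $c\in Y$ and
$|a_i|\le|c_i|$ for all $i$, then $a\in Y$ and $\|a\|_Y\le\|c\|_Y$. And the
map $c\mapsto c^*:=\big(\sum_{j\in i^*}c_j\big)_{i\in I}$ is bounded on $Y$.
\end{defn}

Let $Z'(\Op)$ be the dual of $\F(C_c^\infty(\Op))$, so that
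$f\mapsto\widehat f:=f\circ\F$ is a bijection from $Z'(\Op)$ onto the
distributions on $\Op$.

\begin{defn}
Fix an $L^p$-BAPU $(\varphi_i)_{i\in I}$ and a $\Q$-regular space $Y$. For
$f\in Z'(\Op)$, the \textbf{pieces} of $f$ are the smooth functions
$f_i:=\F^{-1}(\varphi_i\widehat f\,)$. The \textbf{decomposition space}
$\Dec$ consists of all $f$ with $(\|f_i\|_p)_{i\in I}\in Y$, and
\[
 \|f\|_{\D}:=\big\|(\|f_i\|_p)_{i\in I}\big\|_Y .
\]
Let $\Test$ be the set of $f\in\Sch$ with $\widehat f\in C_c^\infty(\Op)$
that belong to $\Dec$. We write $\Dec\hookrightarrow X$ for a function space
$X$ if there is a bounded linear map $\iota:\Dec\to X$ with $\iota f=f$ for
all $f\in\Test$.
\end{defn}

Our arguments apply to whichever $L^p$-BAPU has been fixed. So we never use
the known fact that the space does not depend on this choice.

\subsection{Convolution of bandlimited functions}

\begin{lem}\label{lem:conv}
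Let $E\subset\R^d$ be compact.
\begin{enumerate}
\item If $h\in\Sch$ and $\supp\widehat h\subset E$, then
$\|h\|_1\le|E|^{\frac1r-1}\|h\|_r$.
\item Let $0<p\le q\le\infty$ and $\frac1s:=\frac1r-\frac1p+\frac1q$. If
$K\in\Sch$ and $g\in\Sch'$ have compactly supported Fourier transforms with
$\supp\widehat g-\supp\widehat K\subset E$, then
\[
 \|K*g\|_q\le|E|^{\frac1r-1}\,\|K\|_s\,\|g\|_p .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Fourier inversion gives $\|h\|_\infty\le\|\widehat h\|_1\le|E|\,\|h\|_1$.
Therefore
$\|h\|_1\le\|h\|_\infty^{1-r}\|h\|_r^r\le|E|^{1-r}\|h\|_1^{1-r}\|h\|_r^r$,
which is (1).

For each $x$, the function $h(y):=K(x-y)g(y)$ belongs to $\Sch$ and has
$\supp\widehat h\subset E$. By (1),
\[
 |K*g(x)|^r\le\|h\|_1^r\le|E|^{1-r}\,\big(|K|^r*|g|^r\big)(x).
\]
The exponents $s/r$, $p/r$, $q/r$ lie in $[1,\infty]$ and satisfy
$1+\frac rq=\frac rs+\frac rp$. So (2) follows from Young's inequality.
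\end{proof}

\section{Sufficient Conditions}\label{sec:suff}

In this section and the next, $\Q$ is a semi-structured covering with a fixed
$L^p$-BAPU $(\varphi_i)_{i\in I}$, and $Y$ is $\Q$-regular. By
Lemma~\ref{lem:regular}, this includes the setting of
Theorem~\ref{thm:main}. For $n\in\N_0$, put
\[
 v_i^{(n)}:=\Delta_i^{\frac1p-\frac1q}\,(|b_i|+\|T_i\|)^n .
\]
Since $t^n\le1+t^k$ for $t>0$ and $n\le k$, we have
$u_i\asymp\sum_{n=0}^kv_i^{(n)}$. Hence, for every $s\in(0,\infty]$,
\begin{equation}\label{eq:weights}
 Y\hookrightarrow\ell_u^s(I)\quad\Longleftrightarrow\quad
 Y\hookrightarrow\ell_{v^{(n)}}^s(I)\ \text{ for }n=0,\dots,k .
\end{equation}

We first show how to sum frequency pieces. Let
$\varphi_i^*:=\sum_{j\in i^*}\varphi_j$, so that
$\varphi_i^*\varphi_i=\varphi_i$.

\begin{lem}\label{lem:sum}
Let $q\in(0,\infty]$ and let $J\subset I$ be finite. If
$h_i\in\Sch'\cap L^q$ and $\varphi_i^*\widehat{h_i}=\widehat{h_i}$ for
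$i\in J$, then
\[
 \Big\|\sum_{i\in J}h_i\Big\|_q\lesssim
 \big\|(\|h_i\|_q)_{i\in J}\big\|_{\ell^{\qd}} .
\]
\end{lem}

\begin{proof}
For $q\le1$ and $q=\infty$, this is the subadditivity of $\|\cdot\|_q^q$ and
of $\|\cdot\|_\infty$. Let $1<q<\infty$. We may assume that all $h_i\ne0$ and
that $\sum_{i\in J}\|h_i\|_q^{\qd}=1$.

As $|\supp\varphi_j|\lesssim\Delta_j$, Lemma~\ref{lem:conv}(1) and
\eqref{eq:bapu} give $\|\F^{-1}\varphi_j\|_1\lesssim1$. So
$\kappa_i:=\F^{-1}\varphi_i^*$ satisfies
$\|\varphi_i^*\|_\infty\le\|\kappa_i\|_1\lesssim1$. At any point, at most
$N^2$ of the $\varphi_i^*$ are nonzero, whence
$\sum_i|\varphi_i^*|^2\lesssim1$.

Put $\lambda_i:=1$ if $q\le2$, and $\lambda_i:=\|h_i\|_q^{q'}$ if $q>2$. Let
$\mu$ be the measure on $J\times\R^d$ that equals $\lambda_i^2\dd x$ on
$\{i\}\times\R^d$, and define
\[
 Sg:=\sum_{i\in J}\lambda_i\,\kappa_i*g_i\qquad\text{for }g=(g_i)_{i\in J}.
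\]
By Plancherel's theorem and the Cauchy--Schwarz inequality,
\[
 \|Sg\|_2^2=\int\Big|\sum_{i\in J}\varphi_i^*\,\lambda_i\widehat{g_i}\Big|^2
 \lesssim\sum_{i\in J}\lambda_i^2\|g_i\|_2^2=\|g\|_{L^2(\mu)}^2 .
\]
If $q\le2$, then $\|Sg\|_1\lesssim\|g\|_{L^1(\mu)}$, because $\lambda_i=1$.
If $q>2$, then $\|Sg\|_\infty\lesssim\|g\|_{L^\infty(\mu)}$, because
$\sum_i\lambda_i=1$. In both cases, Riesz--Thorin gives
$\|Sg\|_q\lesssim\|g\|_{L^q(\mu)}$. For $g_i:=h_i/\lambda_i$, we have
$Sg=\sum_ih_i$ and
\[
 \|g\|_{L^q(\mu)}^q=\sum_{i\in J}\lambda_i^{2-q}\|h_i\|_q^q
 =\sum_{i\in J}\|h_i\|_q^{\qd}=1,
\]
where for $q>2$ we used $q'(2-q)+q=q'$.
\end{proof}

\begin{thm}\label{thm:suff}
Let $p\le q$ and $Y\hookrightarrow\ell_{v^{(n)}}^{\qd}(I)$. For $|\alpha|=n$
and $f\in\Dec$, the series
$\partial_*^\alpha f:=\sum_{i\in I}\partial^\alpha f_i$ converges
unconditionally in $L^q$, and $\|\partial_*^\alpha f\|_q\lesssim\|f\|_\D$. If
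$f\in\Test$, then $\partial_*^\alpha f=\partial^\alpha f$.
\end{thm}

\begin{proof}
Fix $\psi\in C_c^\infty(B_{2R})$ with $\psi=1$ on $B_R$, and put
$K_i:=\psi_{T_i,b_i}$. Then $\widehat{K_i}\varphi_i=\varphi_i$, so that
$\partial^\alpha f_i=(\partial^\alpha K_i)*f_i$. We apply
Lemma~\ref{lem:conv}(2) with $E=T_i\overline{B_{3R}}$, and then the upper
bound in \eqref{eq:bump}. Since $\frac1r-\frac1s=\frac1p-\frac1q$, this gives
\[
 \|\partial^\alpha f_i\|_q
 \lesssim\Delta_i^{\frac1r-1}\,\|\partial^\alpha K_i\|_s\,\|f_i\|_p
 \lesssim v_i^{(n)}\,\|f_i\|_p .
\]
By Lemma~\ref{lem:sum}, every finite $J\subset I$ therefore satisfies
\[
 \Big\|\sum_{i\in J}\partial^\alpha f_i\Big\|_q
 \lesssim\big\|(v_i^{(n)}\|f_i\|_p)_{i\in J}\big\|_{\ell^{\qd}}
 \lesssim\|f\|_\D .
\]
As $\qd<\infty$, the middle term is arbitrarily small when $J$ avoids a
suitable finite set. This proves unconditional convergence and the bound. For
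$f\in\Test$, the sum $f=\sum_if_i$ is finite by \eqref{eq:finite}, which
gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
By \eqref{eq:weights}, Theorem~\ref{thm:suff} applies to all $|\alpha|\le k$.
The pieces $f_i$ are smooth, so $\iota f:=\sum_if_i$ converges in
$W^{k,q}(\R^d)$, and in $C_b^k(\R^d)$ if $q=\infty$. The map $\iota$ is
linear and bounded, and it is the identity on $\Test$. If $q\ge1$, the series
also converges in $\Sch'$. Then \eqref{eq:finite} yields
\[
 \langle\F(\iota f),\phi\rangle
 =\sum_{i\in I}\langle\widehat f,\varphi_i\phi\rangle
 =\langle\widehat f,\phi\rangle\qquad(\phi\in C_c^\infty(\Op)),
\]
so $\iota$ is injective.
\end{proof}

\section{Necessary Conditions}\label{sec:nec}

We test the embedding on finite sums of bumps. The first lemma bounds such a
sum from above in the decomposition space. The second shows that the bumps
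can be placed so that the sum is large in $L^q$.

\begin{lem}\label{lem:test}
Let $(g_i)_{i\in I}$ be Schwartz functions, only finitely many of them
nonzero. Assume that each $\supp\widehat{g_i}$ is a compact subset of $Q_j$
for some $j=j(i)\in i^*$, and that $a:=(\|g_i\|_p)_{i\in I}\in Y$. Then
$f:=\sum_ig_i$ belongs to $\Test$, and $\|f\|_\D\lesssim\|a\|_Y$.
\end{lem}

\begin{proof}
Let $\ell\in I$. If $\varphi_\ell\widehat{g_i}\ne0$, then $j=j(i)$ satisfies
$j\in\ell^*$ and $i\in j^*$. Since $T_jB_R\subset T_\ell B_{CR}$, we then
have
\[
 \supp\widehat{g_i}-\supp\varphi_\ell
 \subset b_j-b_\ell+T_\ell\overline{B_{(C+1)R}} .
\]
Lemma~\ref{lem:conv}(2) with $q=p$ and $s=r$, together with \eqref{eq:bapu},
gives $\|(\F^{-1}\varphi_\ell)*g_i\|_p\lesssim a_i$. There are at most $N^2$
such indices $i$, so
\[
 \|f_\ell\|_p\lesssim\sum_{j\in\ell^*}\sum_{i\in j^*}a_i=(a^{**})_\ell .
\]
The claim follows because $Y$ is $\Q$-regular.
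\end{proof}

From now on, let $\tilde q:=q$ if $q<\infty$, and $\tilde q:=1$ if
$q=\infty$.

\begin{lem}\label{lem:translate}
For $h_1,\dots,h_m\in\Sch$ and $q\in(0,\infty]$, we have
\[
 \big\|(\|h_j\|_q)_{j=1}^m\big\|_{\ell^{\tilde q}}
 \le\sup_{x_j\in\R^d,\ |\theta_j|=1}
 \Big\|\sum_{j=1}^m\theta_j\,h_j(\,\cdot+x_j)\Big\|_q .
\]
\end{lem}

\begin{proof}
If $q=\infty$, choose $x_j,\theta_j$ with $\theta_jh_j(x_j)=\|h_j\|_\infty$
and evaluate the sum at $0$. If $q<\infty$, let
$H_t:=\sum_jh_j(\,\cdot-tje_1)$. The balls $tje_1+B_{t/2}$ are disjoint, and
$H_t(x+tje_1)\to h_j(x)$ as $t\to\infty$. By Fatou's lemma,
\[
 \liminf_{t\to\infty}\|H_t\|_q^q
 \ge\sum_{j=1}^m\liminf_{t\to\infty}\int_{B_{t/2}}|H_t(x+tje_1)|^q\dd x
 \ge\sum_{j=1}^m\|h_j\|_q^q .\qedhere
\]
\end{proof}

\begin{thm}\label{thm:nec}
Let $p,q\in(0,\infty]$, and consider the estimate
\begin{equation}\label{eq:hyp}
 \|\partial^\alpha f\|_q\lesssim\|f\|_\D\qquad(f\in\Test).
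\end{equation}
\begin{enumerate}
\item If $Y\ne\{0\}$ and \eqref{eq:hyp} holds for some $\alpha$, then
$p\le q$.
\item If $\Q$ is regular or tight and \eqref{eq:hyp} holds for all
$|\alpha|=n$, then $Y\hookrightarrow\ell_{v^{(n)}}^{\tilde q}(I)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By solidity, $Y$ contains the indicator sequence of some index $i$. Some
$\varphi_j$ is nonzero at a point of $Q_i$. Then $j\in i^*$, and $Q_j$ has
nonempty interior. Choose an interior point $\xi$ of $Q_j$ with no zero
coordinate, and any $0\ne\psi\in C_c^\infty(\R^d)$. For small
$\varepsilon>0$, the function $g:=\psi_{\varepsilon\,\mathrm{id},\xi}$ has
$\supp\widehat g\subset Q_j$. Lemma~\ref{lem:test} and \eqref{eq:hyp} give
$\|\partial^\alpha g\|_q\lesssim\|g\|_p$, uniformly in $\varepsilon$. By
\eqref{eq:scale}, this means
\[
 \varepsilon^{d(\frac1p-\frac1q)}\,
 F_{\alpha,q}(\varepsilon\,\mathrm{id},\xi)\lesssim1 .
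\]
As $\varepsilon\to0$, the second factor tends to
$F_{\alpha,q}(0,\xi)=|(2\pi\xi)^\alpha|\,\|\F^{-1}\psi\|_q>0$. Hence $p\le q$.

(2) Take $\delta$ and $\xi_i$ from Lemma~\ref{lem:regular}, fix
$0\ne\psi\in C_c^\infty(B_\delta)$, and put
\[
 g_i:=\psi_{T_i,\xi_i}\big/\|\psi_{T_i,\xi_i}\|_p .
\]
Since $\xi_i\in Q_i$, we have $|b_i|\le|\xi_i|+R\|T_i\|$. We apply
\eqref{eq:bump} to the numerator with $s=q$, and to the denominator with
$s=p$ and order $0$. This gives
\begin{equation}\label{eq:lower}
 \sum_{|\alpha|=n}\|\partial^\alpha g_i\|_q
 \asymp\Delta_i^{\frac1p-\frac1q}\,(|\xi_i|+\|T_i\|)^n\gtrsim v_i^{(n)} .
\end{equation}
Let $c\in Y$ and let $J\subset I$ be finite. For $x_i\in\R^d$ and
$|\theta_i|=1$, consider
\[
 f:=\sum_{i\in J}\theta_i\,c_i\,g_i(\,\cdot+x_i).
\]
Translation changes neither Fourier supports nor $L^p$ quasi-norms. So
\eqref{eq:room}, Lemma~\ref{lem:test} and solidity show that $f\in\Test$ and
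$\|f\|_\D\lesssim\|c\|_Y$, uniformly in $J$, $x_i$ and $\theta_i$. For each
$|\alpha|=n$, the hypothesis \eqref{eq:hyp} and Lemma~\ref{lem:translate} now
yield
\[
 \big\|(c_i\|\partial^\alpha g_i\|_q)_{i\in J}\big\|_{\ell^{\tilde q}}
 \lesssim\|c\|_Y .
\]
Summing over $|\alpha|=n$ and using \eqref{eq:lower}, we obtain
$\|(v_i^{(n)}c_i)_{i\in J}\|_{\ell^{\tilde q}}\lesssim\|c\|_Y$. It remains to
take the supremum over all finite $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
The embedding is the identity on $\Test$, so \eqref{eq:hyp} holds for all
$|\alpha|\le k$. Theorem~\ref{thm:nec} and \eqref{eq:weights} give $p\le q$
and $Y\hookrightarrow\ell_u^{\tilde q}(I)$. Since
$\ell_u^{\tilde q}(I)\hookrightarrow\ell_u^q(I)$, both assertions follow.
\end{proof}

\begin{rem*}
Let $\mathrm{BV}^k(\R^d)$ be the space of $L^1$ functions whose derivatives
of order $1,\dots,k$ are finite measures, normed by the $L^1$ norm plus the
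total variations of these measures. It contains $W^{k,1}(\R^d)$
isometrically. An embedding into $\mathrm{BV}^k(\R^d)$ therefore implies
\eqref{eq:hyp} with $q=1$ for all $|\alpha|\le k$. For a regular covering and
$Y\ne\{0\}$, we conclude that
\[
 \Dec\hookrightarrow\mathrm{BV}^k(\R^d)
 \ \Longleftrightarrow\ p\le1\text{ and }Y\hookrightarrow\ell_u^1(I)
 \ \Longleftrightarrow\ \Dec\hookrightarrow W^{k,1}(\R^d),
\]
where $u$ is formed with $q=1$. This is the equivalence of
\cite[Corollary 6.1]{V}, without its additional assumptions on $\Q$ and $Y$.
\end{rem*}

\end{document}
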